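# Three-body low-energy scattering of composite solitary waves: the maximal number of collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the adiabatic motion of the three-lump solitary waves of a three-component scalar field model. For all couplings we prove that there are no bound motions and that the middle lump collides alternately with its two neighbours. The largest possible number of collisions is exactly that of three hard point particles with the masses of the lumps.

## 1 Introduction

Alonso Izquierdo and Mateos Guilarte found a family of kinks made of three lumps with no static forces between them [1]. In [2] they studied its slow dynamics as geodesic motion in Manton's sense [3]. They computed a few geodesics numerically, for one choice of couplings, and saw the middle lump being exchanged between the outer ones. Their work leaves open whether the lumps always separate, in which order they collide, and how many times.

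We answer these questions for every geodesic and all couplings. If $m_1,m_2,m_3$ are the masses of the lumps in their order on the line, the maximal number of collisions is

$$
n=\Big\lceil\frac{\pi}{\theta}\Big\rceil,\qquad \cos^2\theta=\frac{m_1m_3}{(m_1+m_2)(m_2+m_3)},\qquad 0<\theta<\frac\pi2. \tag{1}
$$

As in [2], all statements concern geodesic motion, not the full field equations.

For hard point particles, (1) is classical and follows by unfolding a billiard in a wedge [9, 10, 11]. Here the lumps overlap and deform, and the moduli space is curved, so unfolding gives no upper bound. Two-lump adiabatic motion was solved in [4]. Similar multi-wall families in sigma models, and their two-wall scattering, appear in [5, 6]. The rigorous results [7, 8] concern one-component kinks, which do exert static forces. We know of no earlier sharp collision count for three solitons on a moduli space.

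Section 2 puts the metric in a convenient form and proves some inequalities for it. Section 3 deals with the scattering. Its main step is a lower bound on the change of an angle between successive collisions, in the spirit of Prüfer's method in Sturm theory.

## 2 The moduli space of three-body solitary waves

### 2.1 The kink family

The Lagrangian of [1] is $\frac12\partial_\mu\phi\cdot\partial^\mu\phi-\frac12|\nabla W|^2$, where

$$
W=\tfrac1{\sqrt8}\big[(|\phi|^2-1)^2+2\sigma_2^2\phi_2^2+2\sigma_3^2\phi_3^2\big],\qquad 0<\sigma_2<\sigma_3<1 .
$$

Put $s=2\sqrt2\,x$, $(\psi_1,\psi_2,\psi_3)=(\phi_3,\phi_2,\phi_1)$ and $(c_0,c_1,c_2,c_3)=(0,1-\sigma_3^2,1-\sigma_2^2,1)$. The first-order equations are $2\psi_i'=(c_i-|\psi|^2)\psi_i$. Up to reflections, the three-body kinks $K_3^{OD}$ are

$$
\psi_i=\frac{\sqrt{c_i}\,y_i\,e^{c_i(s-s_0)/2}}{\sqrt Z},\qquad Z=\sum_{i=0}^3z_i,\qquad z_i=y_i^2e^{c_i(s-s_0)},\qquad y_0=y_3=1 .
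$$

The moduli are $s_0\in\mathbb R$ and $y=(y_1,y_2)\in\mathbb R^2$. From left to right the lumps are $K_1^{OB},K_1^{BC},K_1^{CD}$, with masses $m_i=(c_i^2-c_{i-1}^2)/\sqrt8$. We write

$$
p_i=\frac{z_i}Z,\qquad \langle \xi\rangle=\sum_ip_i\xi_i,\qquad q_i=\log y_i^2,\qquad \mu_i=\int p_i\,ds,\qquad w_{ij}=\int p_ip_j\,ds .
$$

For $i=1,2$, $\mu_i$ is the length occupied by the $i$-th intermediate vacuum, so it measures the distance between lumps $i$ and $i+1$. It vanishes exactly when $y_i=0$. We call this a *collision of type $i$*, and we call $y=0$ a *triple collision*.

We use the scaled distances $M_i=c_i(1-c_i)\mu_i$ and the size $\Sigma=M_1+M_2$. The constants needed are

$$
e_i=\frac{1-c_i}2,\quad a=\frac{c_1}{c_2},\quad b=\frac{e_2}{e_1},\quad \varepsilon=\sqrt{e_1e_2},\quad \lambda=1-ab=\frac{1-a}{2e_1},\quad \kappa=\frac{a(1+c_2)}{1-a},
$$

$$
V=1+e_2(\kappa-1)=e_1(\kappa+2-2e_2)=\frac{1-e_2}\lambda,\qquad H=e_1(\kappa+1)=\frac{1-c_1^2}{2(1-a)} .
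$$

They satisfy $a,b,\lambda\in(0,1)$ and

$$
1+\lambda\kappa=\frac{1+a}{1-c_1},\qquad \tfrac12\le H\le V,\qquad H-\varepsilon^2\ge\frac V2,\qquad \cos^2\theta=\frac{e_2\kappa^2}{(1+\kappa)V}. \tag{2}
$$

The letter $C$ denotes positive constants that depend only on the couplings.

### 2.2 The metric

Up to a constant factor, the kinetic metric is $\int\sum_ic_ip_i(\xi_i-\langle\xi\rangle)^2ds$, with $\xi_i=\delta\log z_i=dq_i-c_i\,ds_0$. Note that $\langle\xi\rangle'=\langle c\xi\rangle-\langle c\rangle\langle\xi\rangle$.

At fixed $s_0$ the integrand is $\langle c\xi^2\rangle-\langle c\xi\rangle\langle\xi\rangle-\langle\xi\rangle\langle\xi\rangle'$, whose integral is $c_1dq_1d\mu_1+c_2dq_2d\mu_2$. The product of any variation with $\xi=c$ is the integral of the variation of

$$
\langle c^2\rangle-\tfrac12\langle c\rangle^2=\tfrac12(\langle c\rangle+\log Z)'-\tfrac12\langle c(1-c)\rangle .
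$$

This product equals $-\frac12d\Sigma$ for a variation at fixed $s_0$, and $\frac12$ for $\xi=c$ itself. Twice the metric is therefore

$$
(ds_0+d\Sigma)^2+h,\qquad h=\frac{dq_1dM_1}{e_1}+\frac{dq_2dM_2}{e_2}-d\Sigma^2. \tag{3}
$$

The coordinate that decouples is $s_0+\Sigma$, not $s_0$. The relative motion $y(t)$ is geodesic for $h$, which is a smooth metric on the $y$-plane.

Integrating $p_i'=p_i\sum_j(c_i-c_j)p_j$ gives three linear relations among the $w_{ij}$ with $i\ne j$. They are solved in terms of $P>0$, $X>0$, $Y>1$ by

$$
(c_2-c_1)w_{12}=P,\qquad c_2w_{02}=PX,\qquad c_1w_{01}=PY,
$$

$$
(1-c_1)w_{13}=P(Y-1),\qquad (1-c_2)w_{23}=P(X+1),\qquad w_{03}=1-P(X+Y).
$$

From $d\mu_i=\sum_{j\ne i}w_{ij}(dq_i-dq_j)$ we get

$$
dM=\frac P\lambda\begin{pmatrix}ab+\lambda Y&-a\\-b&1+\lambda X\end{pmatrix}dq,\qquad dq=G\,dM,\qquad G=\frac1u\begin{pmatrix}1+\lambda X&a\\ b&ab+\lambda Y\end{pmatrix}, \tag{4}
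$$

where $u=P[X+Y+\lambda X(Y-1)]$. Define $k$ by $u=1+\lambda k$, and set

$$
\tilde X=X+e_1,\qquad \tilde Y=Y-e_2,\qquad \Lambda=e_2X+e_1Y,\qquad D=\tilde X\tilde Y+(\kappa-k)\Lambda .
$$

Substitution of (4) into (3) yields

$$
h=\frac\lambda u\Big[\frac{\tilde X}{e_1}\,dM_1^2+\frac{\tilde Y}{e_2}\,dM_2^2+(\kappa-k)\,d\Sigma^2\Big]. \tag{5}
$$

### 2.3 Inequalities for the overlap integrals

**Lemma 1.** *Away from the axes the following hold.*

*(a) $0<k<\min(X,Y-1)$.*

*(b) $k<\kappa$.*

*(c) $X\le C/M_1$ and $Y-1\le C/M_2$.*

*(d) $I=Y/X$ and $J=(Y-1)/(X+1)$ have positive derivatives in the direction $dq=(1,b)$, and negative derivatives in the direction $dq=(a,1)$.*

*(e) The second derivative of $M=(M_1,M_2)$ along any straight line in the $q$-plane has the form $T=\beta_1(1,-b)+\beta_2(-a,1)$, with $\beta_1,\beta_2>0$.*

*Proof.* We use Chebyshev's inequality: two strictly increasing functions have positive covariance with respect to any positive density.

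(a) We have

$$
\lambda k=\lambda PX(Y-1)-w_{03}=\frac{w_{02}w_{13}-w_{03}w_{12}}{w_{12}} .
$$

Chebyshev's inequality for $z_1/z_0$ and $z_3/z_2$, with density $p_0p_2$, shows that this is positive. The upper bound follows from $P(X+Y)<1$.

(b) The measures $d\Psi_i=Z^{-2}dz_i$, $i=1,2$, have masses $\rho_1=PY$ and $\rho_2=PX$. Hence

$$
\iint[1+z_1(s')+z_2(s)]\,d\Psi_1(s)\,d\Psi_2(s')=\rho_1\rho_2+w_{12}(c_2\rho_1+c_1\rho_2).
$$

For $s<s'$, since $Z\ge1+z_1+z_2$,

$$
\frac{1+z_1(s')+z_2(s)}{Z(s)^2}\le\frac{1+z_1(s')}{(1+z_1(s))^2}.
$$

The integral of the right side against $dz_1(s)$ over $s<s'$ is $z_1(s')$. So this region contributes at most $\int z_1\,d\Psi_2=c_2w_{12}$. Likewise the region $s'<s$ contributes at most $c_1w_{12}$. Thus $\rho_1\rho_2\le w_{12}(c_1+c_2-c_2\rho_1-c_1\rho_2)$, and

$$
u=\rho_1+ab\rho_2+\frac{\lambda\rho_1\rho_2}P\le\rho_1+ab\rho_2+\frac{1+a-\rho_1-a\rho_2}{1-c_1}<1+\lambda\kappa .
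$$

(c) Write $\mu_i=\sum_jw_{ij}$. Chebyshev's inequality with densities $p_1^2$ and $p_2^2$ gives $w_{02}w_{11}\le w_{01}w_{12}$ and $w_{13}w_{22}\le w_{23}w_{12}$. So $Xw_{11}$ and $(Y-1)w_{22}$ are bounded. The other terms of $X\mu_1$ and $(Y-1)\mu_2$ are at most $CP(X+1)Y\le Cu$, which is bounded by (b).

(d) Up to a translation of $s$ and a common factor in the $z_i$, a displacement along $(1,b)$ only lowers $z_0$. The derivative of $\log(w_{1l}/w_{2l})$, for $l=0,3$, is then a positive multiple of

$$
\frac{\int p_0\,p_1p_l\,ds}{w_{1l}}-\frac{\int p_0\,p_2p_l\,ds}{w_{2l}} .
$$

This is positive because $p_0$ decreases and $p_2/p_1$ increases. A displacement along $(a,1)$ lowers $z_3$ instead, and $p_0$ is replaced by the increasing function $p_3$.

(e) We have $M_1+aM_2=c_1\int[(s-\log Z)'-1/Z]\,ds$. Up to a constant this is $-c_1\int_0^1s_\tau(q)\,d\tau$, where $Z(s_\tau,q)=1/\tau$. Differentiating this last equation twice along a line with direction $\xi\neq0$, where $\xi_0=\xi_3=0$, gives

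$$
Z'\,\ddot s_\tau=-\sum_iz_i(\xi_i+c_i\dot s_\tau)^2<0 .
$$

Hence $T_1+aT_2>0$. The reflection $s\to-s$, $c_i\to1-c_i$ gives $bT_1+T_2>0$. These two quantities are $\lambda\beta_1$ and $\lambda\beta_2$. ∎

The map $q\mapsto\mu$ has a symmetric positive definite Jacobian, so it is injective and open. Moreover $\Sigma\to\infty$ as $|y|\to\infty$, and each half-axis is mapped monotonically onto a half-axis. Thus $(y_1^2,y_2^2)\mapsto M$ is a homeomorphism of the closed quadrant.

Setting $X=0$, $Y=1$, $k=0$ in (5) gives the flat metric

$$
h_\infty=\lambda\big[dM_1^2+(e_2^{-1}-1)\,dM_2^2+\kappa\,d\Sigma^2\big].
$$

By (2), it makes the $M$-quadrant a wedge of angle $\theta$. Parts (a)–(c) of the lemma give

$$
\max\Big(\frac1C,\,1-\frac C\Sigma\Big)h_\infty\le h\le h_\infty+C\Big(\frac{dM_1^2}{M_1}+\frac{dM_2^2}{M_2}\Big). \tag{6}
$$

In particular, $h$ is complete.

## 3 Three-body low-energy scattering

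The reflections $y_i\to-y_i$ are isometries, so both axes are geodesics. They describe the two-body processes of [2], in which two lumps stay merged. We call every other non-constant geodesic a *three-body motion*. It can meet the axes only transversally.

**Theorem.** *Let $0<\sigma_2<\sigma_3<1$. Every three-body motion has the following properties.*

1. *The size $\Sigma(t)$ is strictly convex and tends to infinity as $t\to\pm\infty$. The relative velocities $\dot\mu_1,\dot\mu_2$ have limits at both ends.*
2. *A triple collision, if one occurs, is the only collision. Otherwise collisions of types 1 and 2 alternate.*
3. *There are at most $\lceil\pi/\theta\rceil$ collisions.*

*The bound in 3 is attained on a non-empty open set of initial conditions.*

### 3.1 Absence of bound motions

By (3), $h$ is the restriction of a constant quadratic form to the surface $q=q(M)$. Between collisions the geodesic equation therefore says that, for all $\delta M$,

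$$
\sum_i\frac{\ddot q_i\,\delta M_i+\ddot M_i\,\delta q_i}{e_i}=2\ddot\Sigma\,\delta\Sigma .
$$

Insert $\ddot q=G(\ddot M-T)$, with $T$ from Lemma 1(e) for the direction $\dot q$. This gives

$$
\tilde X\ddot M_1+e_1(\kappa-k)\ddot\Sigma=f_1,\qquad \tilde Y\ddot M_2+e_2(\kappa-k)\ddot\Sigma=f_2, \tag{7}
$$

$$
f=\frac u{2\lambda}GT=-\frac u{2\lambda}\dot G\dot M=\frac{\beta_1}2\big(1+X,\,-b(Y-1)\big)+\frac{\beta_2}2\big(-aX,\,Y\big). \tag{8}
$$

Solving (7),

$$
D\ddot\Sigma=\tilde Yf_1+\tilde Xf_2,\qquad D\ddot M_1=[\tilde Y+e_2(\kappa-k)]f_1-e_1(\kappa-k)f_2. \tag{9}
$$

By Lemma 1(b), $D>0$. From (8),

$$
2D\ddot\Sigma\ge\beta_1(1-b)(1+X)\tilde Y+\beta_2(1-a)\tilde XY>0 .
$$

Since $\Sigma$ is smooth and collision times are isolated, $\Sigma(t)$ is strictly convex.

If $\Sigma$ did not tend to infinity at one end, it would converge there. The motion would then accumulate on a non-constant geodesic with constant $\Sigma$. No such geodesic exists, on or off the axes.

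Finally, (9) gives $D|\ddot M_1|\le C(\beta_1+\beta_2)(1+X)Y\le CD\ddot\Sigma$. Since $\dot\Sigma$ is bounded by (6), both $\ddot M_i$ are integrable. This proves part 1.

### 3.2 The order of the collisions

Let $F_1=q_1-aq_2$ and $F_2=q_2-bq_1$. By (4),

$$
\frac u\lambda\dot F_1=(1+X)\dot M_1-a(Y-1)\dot M_2,\qquad \frac u\lambda\dot F_2=Y\dot M_2-bX\dot M_1. \tag{10}
$$

**Lemma 2.** *Between collisions, $\dot F_i=0$ implies $\ddot F_i>0$.*

*Proof.* If $\dot F_2=0$, rescale time so that $\dot q=(1,b)$. Along the straight $q$-line with this direction, the derivative of $M$ is $PX(I,b)$. By Lemma 1(d), $T$ is a multiple of $\dot M$ plus a positive multiple of $(1,0)$. Applying $G$ gives $bf_1-f_2>0$. From $\ddot q=G\ddot M-2\lambda f/u$ and (7),

$$
\frac u\lambda\ddot F_2=bf_1-f_2+e_2\ddot\Sigma>0 .
$$

If $\dot F_1=0$, take $\dot q=(a,1)$. The derivative of $M$ along the line is now $P(X+1)(aJ,1)$. So $T$ is a multiple of $\dot M$ plus a negative multiple of $(1,0)$, and $\delta:=af_2-f_1>0$. Since $\ddot\Sigma>0$, (9) also gives $f_2>0$. This time

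$$
\frac u\lambda\ddot F_1=\delta+\lambda e_1(\ddot M_1+k\ddot\Sigma),
$$

and (9) gives

$$
D(\ddot M_1+k\ddot\Sigma)=\Big[a\tilde Y-\frac{1-a}2(\kappa-k)+k(a\tilde Y+\tilde X)\Big]f_2-\big[(1+k)\tilde Y+e_2(\kappa-k)\big]\delta .
$$

The first bracket is at least $a(Y-1)>0$. The second is at most $D/e_1$, because $k<X$. Hence $u\ddot F_1/\lambda\ge(1-\lambda)\delta>0$. ∎

Thus neither $F_i$ has a local maximum between collisions. At a collision of type $i$ that is not triple, $F_i\to-\infty$ and the other function tends to $+\infty$. At a triple collision both $y_i$ have simple zeros, so both $F_i\to-\infty$.

The same $F_i$ cannot tend to $-\infty$ at two consecutive collisions. This proves part 2.

Call an *arc* the part of a motion from a collision of type 1 to the next collision, which is of type 2. By Lemma 2, $\dot F_1>0>\dot F_2$ on an arc. Since $\lambda\dot q=\dot F_1(1,b)+\dot F_2(a,1)$, Lemma 1(d) gives

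$$
\dot I>0,\qquad \dot J>0\qquad\text{on every arc.} \tag{11}
$$

### 3.3 The deflection between two collisions

Take unit speed, and let $\alpha$ be the angle between $\dot y$ and $\nabla\Sigma$. By symmetry, $\nabla\Sigma$ points outward along each half-axis. So $0<\alpha<\pi$ at every collision that is not triple.

Put $\ell=e_2\tilde X\dot M_1-e_1\tilde Y\dot M_2$, so that

$$
\Lambda\dot M=\dot\Sigma\,(e_1\tilde Y,\,e_2\tilde X)+\ell\,(1,-1).
$$

On an arc, $\ell>0$. Indeed $u\dot F_2/\lambda=e_2\dot\Sigma-\ell/e_1$ is negative, so $\ell\le0$ would force $\dot\Sigma<0$, and then (10) would give $\dot F_1<0$. It follows from (5) that

$$
\cos\alpha=\dot\Sigma\sqrt{\frac{\lambda D}{u\Lambda}},\qquad \sin\alpha=\frac\ell\varepsilon\sqrt{\frac\lambda{u\Lambda}} .
$$

Now insert $f=-u\dot G\dot M/2\lambda$ in (9), and use the identity $u\,(\tilde Y,\tilde X)\,G\dot M=(\lambda D+u\Lambda)\dot\Sigma+\lambda\ell$. The result is

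$$
2D\ddot\Sigma=\ell\Big[\frac{\tilde X\dot Y-\tilde Y\dot X}\Lambda+\frac{\dot u}u\Big]-D\dot\Sigma\,\frac d{dt}\log\frac D{u\Lambda}.
$$

Differentiating $\cos\alpha$ then gives

$$
d\alpha=-\omega,\qquad \omega=\frac\varepsilon{2\sqrt D}\Big[\frac{\tilde X\,dY-\tilde Y\,dX}\Lambda+\frac{\lambda\,dk}{1+\lambda k}\Big]. \tag{12}
$$

This is an elementary one-form on the region $X>0$, $Y\ge1$, $0\le k\le\kappa$. It can be estimated without evaluating any overlap integral. Define

$$
V_+=\max(1,V),\qquad L=\frac\kappa{V_++\sqrt{V_+}},\qquad \Delta=\max\Big(0,\ \frac{27}{26}\log(1+\lambda\kappa)-L\Big).
$$

**Lemma 3.** *Along every arc, $\alpha$ decreases in total by at least $\theta-\frac\pi2\varepsilon\Delta$.*

*Proof.* We split $\omega$ into an exact form, which contributes $\theta$, and a remainder. Write $D=D_0-k\Lambda$, where

$$
D_0(X,Y)=XY+E,\qquad E=(V-1)X+HY-\varepsilon^2 .
$$

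*The exact part.* Let $\Theta(X,Y,k)$ be the integral of $\omega$ along the broken line

$$
(\infty,1,0)\to(X/Y,1,0)\to(X,Y,0)\to(X,Y,k).
$$

At the start of an arc, $X\to\infty$ with $Y$ bounded, and all three contributions tend to zero. At its end, $Y\to\infty$ with $X$ bounded. The third contribution again tends to zero. By dominated convergence the first two tend to

$$
\int_0^\infty\frac{\varepsilon(1-e_2)\,dX}{2(e_2X+e_1)\sqrt{VX+H-\varepsilon^2}}=\arctan\frac{1-e_2}{\sqrt{e_2(\kappa+1-e_2)}},
$$

$$
\int_1^\infty\frac{\varepsilon\,dY}{2Y\sqrt{HY-\varepsilon^2}}=\arctan\sqrt{\frac{e_2}{\kappa+1-e_2}} .
$$

The tangent of their sum is $\sqrt{\kappa+1-e_2}/(\kappa\sqrt{e_2})$, which equals $\tan\theta$ by (2). The decrease of $\alpha$ is therefore $\theta+\int\eta$, where $\eta=\omega-d\Theta$.

*The remainder.* Let $\mathbf v_1=(X,Y,0)$ and $\mathbf v_2=-(X+1,Y-1,0)$. The first vector preserves $I$ and increases $J$. The second preserves $J$, and $dI(\mathbf v_2)=(X+Y)/X^2$. By (11), the tangent to an arc is

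$$
g\,\mathbf v_1+\frac{X^2\dot I}{X+Y}\,\mathbf v_2+\dot k\,\partial_k,\qquad g>0. \tag{13}
$$

By construction $\eta(\partial_k)=0$. On the plane $k=0$, $\eta$ annihilates $\mathbf v_1$ and vanishes along $Y=1$. So $\eta$ is obtained by integrating $d\omega$ along the last two legs of the broken line. Differentiation of (12) gives

$$
d\omega\big|_{k=0}=\frac{\varepsilon\kappa\,dX\wedge dY}{4D_0^{3/2}},\qquad
d\omega(\partial_k,\cdot)=\frac{\varepsilon\big\{[(u+\lambda)X+1]\,dY+[(\lambda-u)Y+ab]\,dX\big\}}{4uD^{3/2}} .
$$

On $\mathbf v_1$ the braces equal $2\lambda XY+Y+abX>0$, so $\eta(\mathbf v_1)\ge0$. On $\mathbf v_2$ they equal $-\lambda(X+Y)(Q-k)$, where

$$
Q=\frac{(Y-1)(2X+1)}{X+Y}.
$$

Consequently

$$
\eta(\mathbf v_2)=\frac{\varepsilon(X+Y)}4\Bigg[\kappa\int_{1/Y}^1\frac{\tau\,d\tau}{D_0(\tau X,\tau Y)^{3/2}}-\int_0^k\frac{Q-k'}{(D_0-k'\Lambda)^{3/2}}\,\frac{\lambda\,dk'}{1+\lambda k'}\Bigg]. \tag{14}
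$$

*The first term in brackets is at least $LQD_0^{-3/2}$.* For $\tau\le1$ we have $D_0(\tau X,\tau Y)\le\tau(\tau XY+E)$. Elementary integration gives

$$
\int_{1/Y}^1\frac{d\tau}{\tau^{1/2}(\tau XY+E)^{3/2}}=\frac{\varrho\,r^2}{1+r}\,\frac Q{D_0^{3/2}},\qquad r^2=\frac{D_0}{Y(X+E)},\qquad \varrho=\frac{X+Y}{X+\frac12}>1 .
$$

By (2), $X+E\le V(X+Y)$ and $D_0/Y\ge\min(1,V)(X+\frac12)$. Hence $r^2\ge1/(\varrho V_+)$. Since $r^2/(1+r)$ is increasing, $\varrho r^2/(1+r)\ge1/(V_++\sqrt{V_+})$, as required.

*The second integral is at most $\frac{27}{26}\log(1+\lambda\kappa)\,QD_0^{-3/2}$.* Put $\delta=\kappa\Lambda/D_0\in(0,1)$ and $\tau=k'/\kappa\in[0,1]$. Since

$$
Q\Lambda\le e_1(2X+1)(Y-1)\le\tilde X\tilde Y=(1-\delta)D_0,
$$

we have

$$
1-\frac{k'}Q\le1-\frac{\tau\delta}{1-\delta}\le\Big(1+\frac\tau{13}\Big)(1-\tau\delta)^{3/2}.
$$

For the last step use $(1-\tau\delta)^{3/2}\ge1-\frac32\tau\delta$. This settles the case $\delta\ge\frac13$. For $\delta<\frac13$ it suffices that $13\delta(1-3\delta)\le(1-\delta)(2-3\delta)$. That is the inequality $42\delta^2-18\delta+2\ge0$, whose discriminant is negative.

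The integral is thus at most $QD_0^{-3/2}\int_0^\kappa(1+\tau/13)\,\lambda\,dk'/(1+\lambda k')$. The mean of $\tau$ for this decreasing density is at most $\frac12$, which gives the claim.

*Integration along the arc.* By (2),

$$
D_0=(X+H)\tilde Y+\kappa e_2\tilde X\ge(X+\tfrac12)(Y-\tfrac12).
$$

Also $(Y-1)\sqrt Y\le(Y-\frac12)^{3/2}$. So $QD_0^{-3/2}\le2/\big((X+Y)\sqrt{XY}\big)$. Equations (13) and (14) now give

$$
\int\eta\ge-\frac{\varepsilon\Delta}2\int_0^\infty\frac{dI}{(1+I)\sqrt I}=-\frac\pi2\,\varepsilon\Delta .
$$

This proves the lemma. ∎

### 3.4 The upper bound on the number of collisions

The correction in Lemma 3 turns out to be too small to affect the count.

**Lemma 4.** *For all couplings, $\theta-\frac\pi2\varepsilon\Delta\ge\min(\theta,\pi/3)$.*

*Proof.* Put $\nu=\lambda\kappa$, $\gamma=\cos^2\theta$ and $\chi=\kappa/V$. By (2), $(1+\kappa)(1-\gamma)=1+\nu$ and $\chi-\nu=e_2\chi=\gamma(1+\kappa)/\kappa$. Hence

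$$
\kappa=\frac{\nu+\gamma}{1-\gamma},\qquad \chi=\nu+\frac{\gamma(1+\nu)}{\nu+\gamma},\qquad L=\min\Big\{\frac\kappa2,\ \Big(\frac1\chi+\frac1{\sqrt{\chi\kappa}}\Big)^{-1}\Big\}.
$$

The function $L$ is increasing and homogeneous of degree one in $(\chi,\kappa)$. At fixed $\nu$, both $\chi$ and $\kappa$ increase with $\gamma$. Let a star denote the value at $\gamma=\frac14$ with the same $\nu$. We first show that

$$
\tfrac{27}{26}\log(1+\nu)\le L^*\qquad\text{for all }\nu>0. \tag{15}
$$

With $\zeta=4\nu+1$ we have $\kappa^*=\zeta/3$ and $\chi^*=(\zeta^2+3)/(4\zeta)$.

For $\zeta\le3$, $L^*=\zeta/6$. The right side of (15) minus the left side decreases in $\zeta$, and at $\zeta=3$ it is $\frac12-\frac{27}{26}\log\frac32>0$.

For $\zeta\ge3$, the arithmetic–geometric mean inequality gives

$$
L^*\ge\Big(\frac3{2\chi^*}+\frac1{2\kappa^*}\Big)^{-1}=\frac{2\zeta(\zeta^2+3)}{15\zeta^2+9}\ge\frac{2\zeta}{15}+\frac3{10\zeta}\ge0.124\,\zeta+2\sqrt{0.0028}.
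$$

The tangent line to the logarithm at $2.1$ bounds the left side of (15) by $0.124\,\zeta+0.103$. Since $2\sqrt{0.0028}>0.105$, (15) follows.

If $\theta\le\pi/3$, then $L\ge L^*$, so $\Delta=0$.

Now let $\theta>\pi/3$, that is, $\gamma<\frac14$. We claim that

$$
\frac{L^*}L-1\le\frac{\kappa^*}\kappa-1=\frac{(1+\nu)(1-4\gamma)}{3(\nu+\gamma)}=\frac{(1+\kappa)(1-4\gamma)}{3\kappa}.
$$

If $\kappa\le1$, this follows from $L=\kappa/2$ and $L^*\le\kappa^*/2$. If $\kappa>1$, then $\nu>\frac12$. Using $\chi\ge\nu$,

$$
\frac{\chi^*}\chi-1\le\frac{(1+\nu)(\frac14-\gamma)}{(\nu+\frac14)(\nu+\gamma)}\le\frac{\kappa^*}\kappa-1,
$$

and the claim follows by homogeneity.

Since $\chi\ge\nu+\gamma$, we have $V\le\frac43$. Therefore $L/\chi\le2/(2+\sqrt3)<\sqrt3/\pi$. Also $\varepsilon\chi(1+\kappa)/\kappa\le H/V\le1$. With (15), these bounds give

$$
\frac\pi2\,\varepsilon\Delta\le\frac\pi2\,\varepsilon(L^*-L)\le\frac{1-4\cos^2\theta}{2\sqrt3}\le\theta-\frac\pi3 .
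$$

The last step holds because $4\sin2\theta\le2\sqrt3$ on $[\pi/3,\pi/2]$. ∎

So $\alpha$ drops by at least $\theta_0=\min(\theta,\pi/3)$ along each arc. Time reversal sends $\alpha$ to $\pi-\alpha$, so the same holds from a collision of type 2 to the next one.

Since $0<\alpha<\pi$ at collisions, $N$ consecutive collisions require $(N-1)\theta_0<\pi$. Thus $N\le\lceil\pi/\theta_0\rceil$. Because $\theta<\pi/2$, this number equals $\lceil\pi/\theta\rceil$, and part 3 is proved.

### 3.5 Motions with the maximal number of collisions

Let $n=\lceil\pi/\theta\rceil$, so that $(n-1)\theta<\pi$. Lay $n-1$ copies of the flat wedge side by side by reflection. Join the two points at distance $R$ from the vertex on the outer edges by a straight segment.

This segment defines a path in the punctured $y$-plane that makes $n-1$ quarter turns. In each wedge the $M_i$ are affine along it and of size $O(R)$. By (6), its $h$-length is at most

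$$
2R\sin\frac{(n-1)\theta}2+O(\sqrt R).
$$

Again by (6), any path with the same endpoints that meets $\{\Sigma\le1\}$ has length at least $(2-o(1))R$. For large $R$, a length-minimizing sequence in the homotopy class of our path therefore stays in a compact set that avoids the origin.

A subsequence converges to a geodesic making $n-1$ quarter turns. This geodesic has at least $n$ collisions, and hence exactly $n$. The collisions are transversal, so they persist for nearby initial conditions. The theorem is proved.

The metric integrals used in [2] contain a cubic polynomial in $e^{2\sqrt2x/3}$, which corresponds to $\sigma_3^2=2\sigma_2^2=\frac23$. The masses are then in the ratio $1:3:5$, so $\cos^2\theta=\frac5{32}$ and **the maximal number of collisions is three**. An exchange of the middle lump with three collisions, like the one described in [2], cannot be prolonged or repeated for any initial conditions. For the values $\sigma_3^2=2\sigma_2^2=\frac13$ printed in the text of [2], $\cos^2\theta=\frac{44}{125}$ and the maximum is four. As $\sigma_3\to\sigma_2$, the middle lump becomes light, $\theta\to0$, and arbitrarily long exchanges occur.

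## References

[1] A. Alonso Izquierdo and J. Mateos Guilarte, *Composite solitary waves in three-component scalar field theory: I. The kink variety*, arXiv:nlin/0602058.

[2] A. Alonso Izquierdo and J. Mateos Guilarte, *Composite solitary waves in three-component scalar field theory: II. Three-body low-energy scattering*, arXiv:nlin/0602059.

[3] N. S. Manton, *A remark on the scattering of BPS monopoles*, Phys. Lett. B 110 (1982) 54.

[4] A. Alonso Izquierdo et al., *Adiabatic motion of two-component BPS kinks*, arXiv:hep-th/0207064; *Changing shapes: adiabatic dynamics of composite solitary waves*, arXiv:nlin/0411050.

[5] J. P. Gauntlett, D. Tong and P. K. Townsend, *Multi-domain walls in massive supersymmetric sigma-models*, arXiv:hep-th/0012178.

[6] D. Tong, *The moduli space of BPS domain walls*, arXiv:hep-th/0202012.

[7] A. Moutinho, *Dynamics of two interacting kinks for the $\phi^6$ model*, arXiv:2205.04301.

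[8] J. Jendrej and A. Lawrie, *Classification of kink clusters for scalar fields in dimension 1+1*, arXiv:2412.16274.

[9] Ya. G. Sinai, *Billiard trajectories in a polyhedral angle*, Russian Math. Surveys 33:1 (1978).

[10] G. A. Galperin, *Elastic collisions of particles on a line*, Russian Math. Surveys 33:1 (1978) 199; *Playing pool with $\pi$*, Regul. Chaotic Dyn. 8 (2003) 375.

[11] S. Redner, *A billiard-theoretic approach to elementary 1d elastic collisions*, arXiv:physics/0402048.
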